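\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\spin}{\mathrm{sp}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\RR}{\mathcal{R}}

\title[The stable ranges via ratios of degrees]{Howe duality over finite fields:\\ the stable ranges via ratios of degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
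We give a short proof of S.~Kriz's description, in terms of Lusztig's parametrization, of the eta and zeta correspondences between finite symplectic and orthogonal groups in the two stable ranges. As the larger group grows, these correspondences preserve the ratios of the degrees occurring in a Harish-Chandra induced representation. We show that these ratios determine both the semisimple and the unipotent data. We also make the sign conventions precise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $q$ be a power of an odd prime $p$. Let $V$ be a symplectic space of dimension $2N$ over $\F_q$, and let $(W,B)$ be an orthogonal space of dimension $2m$ or $2m+1$. Type I Howe duality asks for the decomposition of the oscillator representation $\omega[V\otimes W]$ under $\Sp(V)\times\OO(W,B)$. When one space is much larger than the other, the answer is governed by an injection from the irreducible representations of the smaller group to those of the larger. This paper computes that injection.

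The problem goes back to R.~Howe \cite{Howe}. B.~Srinivasan \cite{Sr} studied the uniform projection of the oscillator character, and J.~Adams and A.~Moy \cite{AM} treated unipotent cuspidal representations. A.-M.~Aubert, J.~Michel and R.~Rouquier \cite{AMR} conjectured the answer for unipotent representations. S.-Y.~Pan proved their conjecture and reduced the general case to it \cite{Pan1,Pan2}; see also \cite{LW}. J.-J.~Ma, C.~Qiu and J.~Zou \cite{MQZ} found the correspondence between Harish-Chandra series by deforming a Hecke algebra bimodule. A recent survey is \cite{Au}.

The injection into the representations of $\Sp(V)$ is the \emph{eta correspondence} of S.~Gurevich and Howe \cite{GH1,GH2}. Pan \cite{Pan3} computed it from his description of the whole Howe correspondence. S.~Kriz \cite{K1} constructed it together with its mirror image, the \emph{zeta correspondence}. The main theorem of \cite{K2} describes both. The argument there combines a dimension identity, summed over all representations of the smaller group, with a classification of representations of small degree and a study of toral characters.

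We treat the two ranges together. A \emph{space} $U$ is a non-degenerate symplectic or orthogonal space. We write $G(U)$ for its isometry group, $U[k]$ for its sum with $k$ hyperbolic planes, and $r(U)=\lfloor\dim U/2\rfloor$. Throughout, $(U,U')$ is $(W,V)$ or $(V,W)$. This pair is \emph{stable} if $U'$ has an isotropic subspace of dimension $\dim U$.

Let $\epsilon$ be the quadratic character of $\F_q^\times$. Let $\spin$ be the character of $\OO(W,B)$ with value $\epsilon(B(w,w))$ on the reflection in $w$. We fix an additive character of $\F_q$ and normalize the action of $\OO(W,B)$ by putting
\begin{equation}\label{norm}
\omega_{U,U'}=\omega[V\otimes W]\otimes\nu,\qquad \nu=(\epsilon\circ\det)^N\,\spin^{\dim W}.
\end{equation}
For a representation $\rho$ of $G(U)$, put $\Theta_{U'}(\rho)=\Hom_{G(U)}(\rho,\omega_{U,U'})$. The following theorem defines the two correspondences. It is essentially due to Gurevich and Howe, and parallels J.-S.~Li's result over local fields \cite{Li}. We recall the notion of rank and prove the theorem in Subsection \ref{model}.

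\begin{theorem}\label{top}
Let $(U,U')$ be stable and $\rho\in\widehat{G(U)}$. Then $\Theta_{U'}(\rho)$ has exactly one irreducible summand $\theta_{U'}(\rho)$ of rank $\dim U$, and its other summands have smaller rank. The map $\theta_{U'}$ is injective, and as $j\to\infty$,
\begin{equation}\label{asymp}
\dim\theta_{U'[j]}(\rho)\sim\dim\Theta_{U'[j]}(\rho)\sim\frac{\dim\rho}{|G(U)|}\,\dim\omega_{U,U'[j]}.
\end{equation}
\end{theorem}

We write $\eta^V_{W,B}=\theta_V$ and $\zeta^{W,B}_V=\theta_W$. Up to the twist $\nu$, these are the maps of \cite{K1}. Indeed, the remaining terms of the decomposition in \cite{K1} involve only representations of $G(U')$ that already occur for a smaller space than $U$, and these have rank less than $\dim U$.

Lusztig's parametrization describes an irreducible representation by a semisimple class $(s)$ in the dual group, a unipotent representation $u$ of its centralizer, and up to two signs. The maps $\phi^V_{W,B}$ and $\psi^{W,B}_V$ of \cite{K2} add eigenvalues $(-1)^{\dim W}$ to $s$ and append one entry to the corresponding symbol of $u$. Section \ref{construction} gives the exact definition and explains where the conventions printed in \cite{K2} have to be adjusted.

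\begin{theorem}\label{main}
The signs in Lusztig's parametrization can be assigned, for all symplectic and orthogonal spaces at once, so that the following hold.
\begin{enumerate}
\item If $\dim W\le N$, then $\eta^V_{W,B}=\phi^V_{W,B}$.
\item If $W$ has an isotropic subspace of dimension $2N$, then $\zeta^{W,B}_V=\psi^{W,B}_V$.
\end{enumerate}
\end{theorem}

Our main tool is the following. For an irreducible cuspidal representation $\tau$ of $\GL_d(\F_q)$, let $I_\tau\rho$ be the Harish-Chandra induction of $\tau\otimes\rho$ from $\GL_d(\F_q)\times G(U)$ to $G(U[d])$. For any representation $\Pi$, put
$$D(\Pi)=\{\dim\pi/\dim\Pi : \pi\subseteq\Pi\text{ irreducible}\}.$$
A \emph{limit point} of a sequence of sets $D_j$ is a limit of elements $x_j\in D_j$ along an infinite set of indices $j$.

\begin{proposition}\label{key}
Let $\rho\in\widehat{G(U)}$ and $k\ge1$. The non-zero limit points of the sets $D(I_\tau^k\,\theta_{U'[j]}(\rho))$ are exactly the elements of $D(I_\tau^k\rho)$. Moreover, if $\sigma\subseteq I_\tau^k\rho$ is irreducible, then $\theta_{U'[j+kd]}(\sigma)\subseteq I_\tau^k\,\theta_{U'[j]}(\rho)$ for large $j$.
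\end{proposition}

On the other hand, the $p$-adic units in the sets $D(I_\tau^k\rho)$ lead to a polynomial whose roots encode the partition or symbol of $\rho$ at $\tau$ (Lemma \ref{read}). This identifies $s$ and $u$ in one step, for all $\rho$ and in all four cases. The only results we quote are the mixed model of the oscillator representation and Lusztig's classification, with its degree formula and branching rule. We need no uniform projection, Hecke algebra bimodule, conservation relation or summation identity, and no prior knowledge of the correspondence on cuspidal representations or on Lusztig series.

\begin{remark}
Proposition \ref{key} is an analogue of the preservation of Plancherel measures by the local theta correspondence, which is used to identify Langlands parameters \cite{GS,GI}. The comparison of Hecke algebra parameters in \cite{MQZ} is of the same nature. Lemma \ref{read} is in the spirit of S.~Kerov's recovery of a Young diagram from its transition measure \cite{Ke}, and related invariants of Harish-Chandra functors appear in \cite{LSZ}. The idea of fixing the signs in Lusztig's parametrization by means of the Howe correspondence appears in \cite{Pan4}.
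\end{remark}

Section \ref{classification} recalls the classification, and Section \ref{construction} defines $\phi$ and $\psi$. Section \ref{combinatorics} contains two lemmas on the degree formula. In Section \ref{limit} we prove the three statements above. Section \ref{example} works out the case $\dim V=2$.

\section{Lusztig's classification}\label{classification}

This section collects the standard facts that we use. None of them involves the oscillator representation.

\subsection{Partitions and symbols}
Let $\rho\in\widehat{G(U)}$ have data $(s)$ and $u$. For an even orthogonal group, we take $s$ up to conjugacy in the full orthogonal group, and we do not distinguish the two unipotent representations attached to a degenerate symbol.

The irreducible cuspidal representations $\tau$ of $\GL_d(\F_q)$ correspond to the Frobenius orbits of size $d$ in $\overline{\F}_q^{\times}$. The characters $1$ and $\epsilon$ correspond to $1$ and $-1$. Since $I_\tau\cong I_{\tau^\vee}$, we identify $\tau$ with its dual. Sorting the eigenvalues of $s$ splits its connected centralizer into factors indexed by $\tau$, whose ranks add up to $r(U)$. We encode the component of $u$ on each factor by a finite subset $S_\tau(\rho)$ of a set $\Omega_\tau$ of integers. Its elements are called \emph{beads}.

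\begin{itemize}
\item Suppose $\tau\ne1,\epsilon$. If $\tau$ is not self-dual, the factor is a general linear group over $\F_{q^d}$, and we put $Q=q^d$. Otherwise it is a unitary group over $\F_{q^{d/2}}$, and we put $Q=-q^{d/2}$. Let $\Omega_\tau=\{Q^i:i\ge0\}$. The partition $\lambda_1\ge\dots\ge\lambda_t\ge0$ is encoded by $\{Q^{\lambda_i+t-i}:1\le i\le t\}$.
\item Suppose $\tau=1$ or $\epsilon$. Let $\Omega_\tau=\{\pm q^i:i\ge0\}$. The symbol with rows $A$, $A'$ is encoded by $\{q^a:a\in A\}\cup\{-q^a:a\in A'\}$.
\end{itemize}

Two sets are \emph{equivalent} if they encode the same partition or symbol. Equivalence is generated by the \emph{shift}, which is $S\mapsto QS\cup\{1\}$ for partitions and $S\mapsto qS\cup\{1,-1\}$ for symbols, and by $S\mapsto-S$ for symbols. The family of the classes of the $S_\tau(\rho)$ is the \emph{label} of $\rho$. It carries the same information as $[(s),u]$.

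The rank of a symbol with $t$ beads is the sum of its entries minus $\lfloor(t-1)^2/4\rfloor$. We call the symbol \emph{even} or \emph{odd} according to the parity of $t$. An even symbol has \emph{type} $+1$ if its row lengths are congruent modulo $4$, and type $-1$ otherwise. It belongs to a split or non-split even orthogonal factor accordingly. It is \emph{degenerate} if $S=-S$. The parities of $(S_1,S_\epsilon)$ are (odd, even) for symplectic groups, (odd, odd) for odd orthogonal groups, and (even, even) for even orthogonal groups.

A \emph{top bead} is a bead of largest absolute value. A \emph{move} replaces a bead $x$ by $q^dx$, provided that $q^dx$ is not a bead. When we list the results of $k$ moves, we first shift the set so often that further shifts give no new results.

\subsection{Degrees and induction}
For $S\subset\Omega_\tau$ with $t$ beads, put
\begin{equation}\label{hook}
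f(S)=c_t\,\frac{\prod_{\{x,y\}\subseteq S,\ x\ne y}|x-y|}{\prod_{x\in S}h(x)},\qquad h(x)=\prod_{y\in\Omega_\tau,\ |y|<|x|}|x/y-1|.
\end{equation}
Here $c_t=|Q|^{-\binom t3}$ for partitions, and $c_t=2^{-\lfloor t/2\rfloor}q^{-\binom{t-2}2-\binom{t-4}2-\cdots}$ for symbols. The number $f(S)$ depends only on the class of $S$. For symbols, $h(\pm q^a)=\prod_{i=1}^a(q^{2i}-1)$.

For $\tau=1$ or $\epsilon$, let $I_\tau^{(k)}\rho\subseteq I_\tau^k\rho$ be the Harish-Chandra induction of $(\tau\circ\det)\otimes\rho$ from $\GL_k(\F_q)\times G(U)$.

\begin{itemize}
\item[(L1)] \emph{Degrees.} We have $\dim\rho=c\,|G(U)|_{p'}\prod_\tau f(S_\tau(\rho))$, where $c=\frac12$ for odd orthogonal groups and $c=1$ otherwise.
\item[(L2)] \emph{Branching.} The labels of the constituents of $I_\tau\rho$ are exactly those obtained from the label of $\rho$ by one move in $S_\tau$.
\item[(L3)] \emph{Pieri's rule.} The label of any constituent of $I_\tau^{(k)}\rho$ is obtained by $k$ moves in $S_\tau$ during which no bead reaches the initial position of another bead.
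\end{itemize}

For the classification and (L1), see \cite{Lu77,Lu88}, \cite[\S13.8]{Ca} and \cite[Proposition 1.7]{AMR}. For unipotent representations, (L2) and (L3) are the branching rules of Weyl groups, by \cite{HL}. They extend to the groups $\mathrm{CSp}_{2N}$, $\SO_{2m+1}$ and $\mathrm{CSO}^\pm_{2m}$, whose centers are connected, because Jordan decomposition commutes with Harish-Chandra induction (\cite{FS}, \cite[\S4.7]{GM}). The label of $\rho$ is that of any irreducible representation of such a group which shares a constituent with $\rho$ on the identity component $G(U)^\circ$. The rules pass to $G(U)$, since Harish-Chandra induction is compatible with restriction to $G(U)^\circ$ and with conjugation by similitudes.

Define
$$\RR_k(S)=\{f(S')/f(S): S'\text{ is obtained from $S$ by $k$ moves}\}.$$
We have $\dim\tau=|\GL_d(\F_q)|_{p'}/(q^d-1)$, so $I_\tau$ divides the quantity $\dim\rho/|G(U)|_{p'}$ by $q^d-1$. Hence (L1) and (L2) give
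\begin{equation}\label{DR}
D(I_\tau^k\rho)=(q^d-1)^k\,\RR_k(S_\tau(\rho)).
\end{equation}

\subsection{Sign data}\label{signdata}
An \emph{ordering} of an even symbol is a choice between $S$ and $-S$, up to shift. A non-degenerate even symbol has two orderings. They are distinguished by their \emph{sign}, which we define as the sign of $\sum_{x\in S}x$. An \emph{ordered label} is a label with an ordering of each of its even symbols.

Place $s$ in a maximal torus $\prod_i\mu_{q^{d_i}\pm1}$ with the $d_i$ as small as possible. If $s\in\Sp_{2m}(\F_q)$, place the eigenvalues $\pm1$ in factors $\mu_{q-1}$. Let $\varepsilon(s)$ be the product of the values of the quadratic characters of these cyclic factors on the coordinates of $s$. We write $\rho(-1)$ for the scalar by which $-1\in G(U)$ acts. The classification also gives the following.

\begin{itemize}
\item[(L4)] For an odd orthogonal group, each label belongs to two representations $\rho$ and $\rho\otimes\det$, distinguished by $\rho(-1)$. For the other groups, each label belongs to as many representations as it has orderings. For a symplectic group, $\rho(-1)=\varepsilon(s)$, and two distinct representations with the same label are exchanged by a similitude with non-square multiplier.
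\end{itemize}

For symplectic and even orthogonal groups, to \emph{assign the signs} means to choose a bijection between the representations with each label and its orderings. The signs of the ordered symbols are then the central and extension signs of \cite{K2}. Put
$$\chi=\epsilon^{\dim W},\qquad
\delta=\begin{cases}\epsilon((-1)^m\det B)&\text{if }\dim W=2m+1,\\ 1&\text{if }\dim W=2m.\end{cases}$$
Neither changes when $W$ is replaced by $W[k]$. For odd orthogonal groups we use the \emph{extension sign} $e(\rho)=\delta\,\varepsilon(s)\,\rho(-1)$.

\section{The construction}\label{construction}

Let $(U,U')$ be stable and $\rho\in\widehat{G(U)}$. Let $S=S_\chi(\rho)$ have $t$ beads, and put
\begin{equation}\label{L}
L=r(U')-r(U)+\lfloor t/2\rfloor.
\end{equation}
Appending the entry $L$ raises the rank of the symbol by $r(U')-r(U)$, and no other entry does so.

\begin{definition}\label{def}
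The representation $\phi^V_{W,B}(\rho)$ (if $U=W$) or $\psi^{W,B}_V(\rho)$ (if $U=V$) has the same components $S_\tau$ as $\rho$ for $\tau\ne\chi$, with the same orderings. Its remaining data are as follows.
\begin{enumerate}
\item \emph{$U=W$ of odd dimension.} The new ordered symbol is whichever of $S\cup\{\delta q^L\}$ and $(-S)\cup\{\delta q^L\}$ has type $e(\rho)$.
\item \emph{$U=W$ of even dimension.} Here $S$ is ordered, and the new symbol is $S\cup\{-q^L\}$.
\item \emph{$U=V$, with $W$ of odd dimension.} Here $S$ is ordered, and the new symbol is $S\cup\{-\delta q^L\}$. The new extension sign is the type of $S$.
\item \emph{$U=V$, with $W$ of even dimension.} The new ordered symbol is whichever of $S\cup\{q^L\}$ and $(-S)\cup\{q^L\}$ has the type for which the new semisimple element lies in $\SO(W,B)$.
\end{enumerate}
\end{definition}

In (1) and (4) the two candidates have opposite types, since $S$ is odd. Our proof will show that the appended bead is never already present.

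\begin{remark}
The added eigenvalues and the new entry $L$ are those of \cite[\S3]{K2}. The conventions differ in three respects.

First, \cite{K2} does not display the twist $\nu$. A twist is needed already for $V=0$ and $\dim W=3$, where the recipe gives $s=-1$ and hence a non-trivial character of $\SO(W,B)$. For the untwisted restriction, the correspondences are $\rho\mapsto\eta(\rho\otimes\nu)$ and $\rho\mapsto\zeta(\rho)\otimes\nu$.

Second, \cite{K2} states the rules for the type in (1) and the extension sign in (3) in terms of $\rho(-1)$. The form given here is forced by the action of $-1$; see Step 1 of Subsection \ref{signs}.

Third, \cite{K2} does not specify in general which representation with a given label carries which signs. This is why Theorem \ref{main} asserts that a single assignment works for all stable pairs. In ours the output sign in (1) is $\delta$, where \cite{K2} writes $\mathrm{disc}(B)\,\varepsilon(s)$. The row in (3) has to depend on $\delta$, by Step 2 of Subsection \ref{signs}.
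\end{remark}

\section{Two combinatorial lemmas}\label{combinatorics}

The first lemma recovers a partition or symbol from ratios of degrees.

\begin{lemma}\label{read}
Let $S,S'\subset\Omega_\tau$ be finite. If $\RR_k(S)=\RR_k(S')$ for all $k\ge1$, then $S$ and $S'$ are equivalent.
\end{lemma}

\begin{proof}
Let $v$ be the $p$-adic valuation. Each $h(x)$ is prime to $p$. Since $p$ is odd, $v(x-y)=\min(v(x),v(y))$ for distinct $x,y\in\Omega_\tau$. Moves never decrease these minima. Some minimum increases if two different beads are moved, or if a bead other than a top bead is moved. So the $p$-adic units in $\RR_k(S)$ are exactly the ratios obtained by moving one top bead $k$ times.

Shift $S$ and $S'$ so that both are non-empty and their top beads have the same absolute value. Fix a top bead $z$ of $S$. For each $k$, moving $z$ gives the same ratio as moving some top bead of $S'$. One top bead $z'$ serves for infinitely many $k$. For partitions $z'=z$, and for symbols we may assume this after replacing $S'$ by $-S'$. The factors $h$ in the two ratios now cancel, and \eqref{hook} gives
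$$\prod_{y\in S\smallsetminus\{z\}}\frac{\xi-y}{z-y}=\prod_{y\in S'\smallsetminus\{z\}}\frac{\xi-y}{z-y}$$
for infinitely many values $\xi=q^{dk}z$. (Every factor is positive, so no absolute values are needed.) These polynomials in $\xi$ are therefore equal, and comparing their roots gives $S=S'$.
\end{proof}

The second lemma says that moving a top bead is the slowest way to make the degree grow. It will carry us from large spaces down to the edge of the stable range.

\begin{lemma}\label{slow}
Let $S^0,S^1,\dots$ be subsets of $\{\pm q^i:i\ge0\}$ with $t\ge2$ beads, each obtained from the previous one by a move. Let $\bar S^j$ be obtained from $S^0$ by moving a top bead $j$ times. If $f(S^j)/f(\bar S^j)$ is bounded, then there is a top bead $z$ of $S^0$ such that $S^j=(S^0\smallsetminus\{z\})\cup\{q^jz\}$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Let $a_1\ge\dots\ge a_t$ and $b_1\ge\dots\ge b_t$ be the entries of $S^j$ and $\bar S^j$. Each $a_i$ is non-decreasing in $j$, while $b_2,\dots,b_t$ are constant. So $a_i\ge b_i$ for $i\ge2$, and
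$$\Delta=b_1-a_1=\sum_{i\ge2}(a_i-b_i)$$
is a non-negative integer, non-decreasing in $j$. Up to factors bounded above and below, $|x-y|$ is $\max(|x|,|y|)$ and $h(\pm q^a)$ is $q^{a(a+1)}$. Since $\sum a_i=\sum b_i$, formula \eqref{hook} shows that $\log_q(f(S^j)/f(\bar S^j))$ differs by a bounded amount from
\begin{align*}
\sum_i b_i(b_i+i)-\sum_i a_i(a_i+i)
&=\Delta(a_1+b_1+1)-\sum_{i\ge2}(a_i-b_i)(a_i+b_i+i)\\
&\ge\Delta(b_1-b_2+1-t)\ \ge\ \Delta(j+1-t).
\end{align*}
Hence $\Delta=0$ for large $j$, and so for all $j$. Thus every move raises the largest entry.
\end{proof}

\section{A limiting argument}\label{limit}

We first prove Theorem \ref{top} and Proposition \ref{key} from the mixed model. We then determine the label of $\theta_{U'}(\rho)$, and finally its signs. Put $n=\dim U$ and $G=G(U)$.

\subsection{The mixed model and Theorem \ref{top}}\label{model}
For an isotropic subspace $X\subseteq U'$, let $Z_X\subseteq G(U')$ be the pointwise stabilizer of $X^\perp$. This group is abelian. Its characters correspond to the bilinear forms on $X$ with the same symmetry as the form of $U$, compatibly with restriction to subspaces of $X$. The \emph{rank} of a representation of $G(U')$ is the largest rank of a form occurring in its restriction to some $Z_X$. A form of rank at least $n$ is non-degenerate on some $n$-dimensional subspace. So, by Witt's theorem, having rank at least $n$ can be tested on any one $X$ with $\dim X\ge n$.

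Now write $U'[k]=X\oplus U'\oplus X^*$ with $X$ and $X^*$ isotropic. The stabilizer of $X$ is $P_X=(\GL(X)\times G(U'))\ltimes\NN_X$. The cosets of $Z_X$ in $\NN_X$ have standard representatives $\mathsf n(b)$, $b\in X\otimes U'$. The mixed model (\cite{Ge}, \cite[Chapter 2]{MVW}, \cite[\S2]{MQZ}) realizes $\omega_{U,U'[k]}$ on the functions $\varphi:\Hom(X,U)\to\omega_{U,U'}$. Let $F_T$ be the space of functions supported at $T$.

\begin{itemize}
\item[(M1)] An element $(g,a,g')\in G\times\GL(X)\times G(U')$ sends $\varphi$ to the function
$$T\mapsto\chi(\det a)\,\omega_{U,U'}(g,g')\,\varphi(g^{-1}Ta).$$
\item[(M2)] The group $\NN_X$ preserves each $F_T$. On $F_T$, the group $Z_X$ acts by the character given by the pull-back along $T$ of the form of $U$, and $\mathsf n(b)$ acts by the Heisenberg operator of $(T\otimes1)b\in U\otimes U'$.
\item[(M3)] The space $F_0$ is the fixed space of the Heisenberg operators of $U\otimes X$. An isometry that exchanges $X$ and $X^*$ and is the identity on $U'$ acts by a multiple of a Fourier transform in $T$.
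\end{itemize}

Without the twist \eqref{norm}, the scalar in (M1) would be $\epsilon(\det g)^k\epsilon(\det a)^n$. The twist turns it into $\chi(\det a)$ in both cases, because $\spin$ restricts to $\epsilon\circ\det$ on $\GL(X)$.

\begin{proof}[Proof of Theorem \ref{top}]
By stability, the larger space can be written as $U'[k]$ with $k\ge n$. By (M2), no form of rank greater than $n$ occurs in $\omega=\omega_{U,U'[k]}$. The $Z_X$-eigenspaces for the forms of rank $n$ add up to
$$\omega^{\mathrm{sur}}=\bigoplus_{T\text{ surjective}}F_T.$$
The group $P_X$ permutes these $F_T$ transitively. Each of them is irreducible under $\NN_X$, since $T\otimes1$ is onto. Two surjections give the same form on $X$ exactly when they differ by an element of $G$. So a $P_X$-endomorphism of $\omega^{\mathrm{sur}}$ is determined by an $\NN_X$-map $F_T\to\bigoplus_{g\in G}F_{gT}$, and Schur's lemma gives $\dim\End_{P_X}(\omega^{\mathrm{sur}})\le|G|$.

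Since $G$ permutes the surjections freely, $\omega^{\mathrm{sur}}$ is a free $\C[G]$-module. It follows that $\End_{P_X}(\omega^{\mathrm{sur}})=\C[G]$. Thus $\omega^{\mathrm{sur}}=\bigoplus_\rho\rho\otimes M_\rho$, where the $M_\rho$ are pairwise non-isomorphic irreducible $P_X$-modules and $\dim M_\rho=\dim\rho\cdot\dim\omega^{\mathrm{sur}}/|G|$.

Now $M_\rho$ is the sum of the rank $n$ eigenspaces in $\Theta(\rho)$. So exactly one irreducible summand $\theta(\rho)$ has rank $n$. It contains $M_\rho$, and so it determines $\rho$. Finally, the proportion of non-surjective $T$ is at most $q^{n-k}$, which gives \eqref{asymp}.
\end{proof}

The next lemma is the usual argument for going up a Witt tower.

\begin{lemma}\label{tower}
Let $\rho$ and $\pi\subseteq\Theta_{U'}(\rho)$ be irreducible, with $(U,U')$ not necessarily stable. If $\pi$ has rank $n$, or if $k\ge n$, then $\theta_{U'[k]}(\rho)\subseteq I_\chi^{(k)}\pi$.
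\end{lemma}

\begin{proof}
Take a copy of $\rho\otimes\pi$ in $F_0$. By (M1) and (M2), the span $E$ of its $G(U'[k])$-translates is a quotient of $\rho\otimes I_\chi^{(k)}\pi$. It suffices to show that $E$ has rank $n$. This is clear if $\pi$ has rank $n$. If $k\ge n$, then by (M3) $E$ contains a non-zero constant function, which has a non-zero component in $\omega^{\mathrm{sur}}$.
\end{proof}

\subsection{The proof of Proposition \ref{key}}
We use the cuspidal case of S.~Kudla's filtration \cite{Ku}, whose finite field form appears in \cite{AMR,MQZ}. We include the proof.

\begin{lemma}\label{kudla}
For every pair $(U,U')$ and every representation $\rho$ of $G$,
$$\Theta_{U'[d]}(I_\tau\rho)\cong
\begin{cases}I_\tau\,\Theta_{U'}(\rho)&\text{if }\tau\ne\chi,\\
I_\chi\,\Theta_{U'}(\rho)\oplus\Theta_{U'[1]}(\rho)&\text{if }\tau=\chi.\end{cases}$$
\end{lemma}

\begin{proof}
Write $U[d]=Y\oplus U\oplus Y^*$ and $U'[d]=X\oplus U'\oplus X^*$. Use the mixed model with the roles of the spaces exchanged, so that $\omega_{U[d],U'[d]}=\bigoplus F_T$ over $T\in\Hom(Y,U'[d])$, with $F_T\cong\omega_{U,U'[d]}$. By Frobenius reciprocity, the left-hand side is the multiplicity space of $\tau\otimes\rho$ in $\bigoplus F_T^{\NN_Y}$.

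The term $T=0$ is $(\chi\circ\det)\otimes\omega_{U,U'[d]}$. It contributes $\Theta_{U'[1]}(\rho)$ if $\tau=\chi$, and nothing otherwise.

If $0\ne\ker T\ne Y$, then $F_T$ is fixed pointwise by the unipotent radical of the stabilizer of $\ker T$ in $\GL(Y)$. These terms contribute nothing, since $\tau$ is cuspidal.

Let $T$ be injective. By (M2), $F_T^{\NN_Y}=0$ unless $T(Y)$ is isotropic, that is, conjugate to $X$. If $T(Y)=X$, then $F_T^{\NN_Y}$ is the fixed space of $U\otimes X$, which is $\omega_{U,U'}$ by (M3). So the injective $T$ together give
$$\operatorname{Ind}_{P_X}^{G(U'[d])}\bigl(\C[\operatorname{Isom}(Y,X)]\otimes\omega_{U,U'}\bigr),$$
where $\NN_X$ acts trivially and the actions of $\GL(Y)$ and $\GL(X)$ are both twisted by $\chi\circ\det$. In this twisted regular representation, $\tau$ is paired with $\tau^\vee$. The contribution is therefore $I_{\tau^\vee}\Theta_{U'}(\rho)\cong I_\tau\Theta_{U'}(\rho)$.
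\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $\Pi_j=\Theta_{U'[j+kd]}(I_\tau^k\rho)$. By Lemma \ref{kudla}, $\Pi_j\cong I_\tau^k\,\Theta_{U'[j]}(\rho)$ if $\tau\ne\chi$. If $\tau=\chi$, then
$$\Pi_j\cong\bigoplus_{i=0}^k\binom ki\,I_\chi^i\,\Theta_{U'[j+k-i]}(\rho).$$
The number of isotropic lines in $U'[j]$ is of order $q^{2j}$. So by \eqref{asymp} the $i$th term has dimension of order $q^{(n+2i)j}$, and the term $i=k$ dominates.

For large $j$, consider in either case the two subrepresentations
$$A_j=I_\tau^k\,\theta_{U'[j]}(\rho),\qquad A'_j=\bigoplus_\sigma\theta_{U'[j+kd]}(\sigma)$$
of $\Pi_j$, where $\sigma$ runs over the irreducible summands of $I_\tau^k\rho$, with multiplicity. By \eqref{asymp},
$$\dim A_j\sim\dim\Pi_j\sim\dim A'_j,\qquad\frac{\dim\theta_{U'[j+kd]}(\sigma)}{\dim\Pi_j}\longrightarrow\frac{\dim\sigma}{\dim I_\tau^k\rho}.$$
An irreducible representation that occurs in only one of $A_j$ and $A'_j$ lies in a complement of the other. Its dimension is therefore $o(\dim\Pi_j)$. Both assertions follow.
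\end{proof}

\subsection{Determining the semisimple and unipotent data}

\begin{proposition}\label{labels}
Let $(U,U')$ be stable, $\rho\in\widehat G$ and $\pi_j=\theta_{U'[j]}(\rho)$. Let $S$ represent $S_\chi(\rho)$, and let $L$ be as in \eqref{L}. There is a bead $z=\pm q^L$, not in $S$, such that for all $j\ge0$ the label of $\pi_j$ is given by
$$S_\chi(\pi_j)=S\cup\{q^jz\},\qquad S_\tau(\pi_j)=S_\tau(\rho)\quad(\tau\ne\chi).$$
\end{proposition}

\begin{proof}
\emph{Only one bead moves.} By Lemma \ref{tower}, $\pi_{j+1}\subseteq I_\chi\pi_j$ and $\pi_j\subseteq I_\chi^{(j)}\pi_0$. By (L2), for $\tau\ne\chi$ the class $S_\tau^*=S_\tau(\pi_j)$ does not depend on $j$. Represent $S_\chi(\pi_0)$ by a set $S^0$ containing $1$ and $-1$. By (L3), the beads created by further shifts never move. So the $S_\chi(\pi_j)$ are represented by sets $S^j$ of a fixed size, each obtained from the previous one by a move.

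Let $\bar S^j$ be as in Lemma \ref{slow}. By (L2), it is the $\chi$-component of the label of some constituent $\bar\pi_j$ of $I_\chi^j\pi_0$. We claim that $\dim\bar\pi_j\ge q^{nj}$. Write $U'[j]=X\oplus U'\oplus X^*$, and let $X_0\subseteq U'$ be isotropic of dimension $n$. The $\NN_X$-invariants of $\bar\pi_j$ contain $\pi_0$, so they contain a $Z_{X_0}$-eigenvector whose form is non-degenerate. This vector is also an eigenvector of $Z_{X\oplus X_0}\subseteq Z_{X_0}\NN_X$, for a form with radical $X$. Translating by $\GL(X\oplus X_0)$, we obtain an eigenvector for a form whose radical is any given $j$-dimensional subspace of $X\oplus X_0$. There are at least $q^{nj}$ such subspaces, which proves the claim.

On the other hand, $\dim\pi_j\le\dim\omega_{U,U'[j]}=q^{nj}\dim\omega_{U,U'}$. So $f(S^j)/f(\bar S^j)=\dim\pi_j/\dim\bar\pi_j$ is bounded. Lemma \ref{slow} gives $S^j=S_\chi^*\cup\{q^jz\}$ for all $j\ge0$, with $S_\chi^*$ and $z\notin S_\chi^*$ independent of $j$.

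\emph{The other beads are those of $\rho$.} Fix $\tau$ and $k$. We claim that the non-zero limit points of the sets $\RR_k(S_\tau(\pi_j))$ form the set $\RR_k(S_\tau^*)$. This is trivial for $\tau\ne\chi$. For $\tau=\chi$ and large $j$, a sequence of $k$ moves consists of $i$ moves of the bead $q^jz$ and $k-i$ moves taking $S_\chi^*$ to some $S'$. The resulting ratio is
$$\frac{f(S')}{f(S_\chi^*)}\cdot\frac{\prod_{y\in S'}|q^{j+i}z-y|}{\prod_{y\in S_\chi^*}|q^jz-y|}\cdot\frac{h(q^jz)}{h(q^{j+i}z)}.$$
As $j\to\infty$, this tends to $f(S')/f(S_\chi^*)$ if $i=0$, and to $0$ if $i>0$. This proves the claim.

Proposition \ref{key} and \eqref{DR} now give $\RR_k(S_\tau^*)=\RR_k(S_\tau(\rho))$ for all $\tau$ and $k$. By Lemma \ref{read}, $S_\tau^*$ is equivalent to $S_\tau(\rho)$ for every $\tau$. Changing representatives, we may assume that $S_\chi^*=S$. Comparing ranks then gives $|z|=q^L$.
\end{proof}

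\subsection{Concluding Theorem \ref{main}}\label{signs}
It remains to assign the signs and to find the row of the new entry. We keep the notation of Proposition \ref{labels}.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the extension sign.} Let $\dim W$ be odd. Let $\rho_V$ and $\rho_W$ correspond under $\eta$ or $\zeta$, with semisimple data $s_V$ and $s_W$. Let $\alpha$ be the type of $S_\epsilon(\rho_V)$. The quadratic characters of $\mu_{q-1}$ and $\mu_{q+1}$ take the values $\epsilon(-1)$ and $-\epsilon(-1)$ at $-1$. So Proposition \ref{labels} gives $\varepsilon(s_V)=\alpha\,\epsilon(-1)^{N-m}\varepsilon(s_W)$. The elements $-1$ of the two groups have the same image in $\Sp(V\otimes W)$, and $\nu(-1)=\epsilon(-1)^{N+m}\delta$. By (L4),
$$\rho_W(-1)=\nu(-1)\,\rho_V(-1)=\alpha\,\delta\,\varepsilon(s_W).$$
Thus $e(\rho_W)=\alpha$, as cases (1) and (3) of Definition \ref{def} require.

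\emph{Step 2: the new bead when $S$ is even.} These are cases (2) and (3). Suppose first that $\delta=1$. We \emph{define} the ordering of $S=S_\chi(\rho)$ by requiring that $z<0$. This determines the ordering, since $S\cup\{-q^L\}$ and $(-S)\cup\{-q^L\}$ are equivalent only if $S=-S$. The spaces $U'$ in question lie in one Witt tower, so by Proposition \ref{labels} the ordering does not depend on $U'$. We have now ordered $S_1$ for even orthogonal groups and $S_\epsilon$ for symplectic groups.

Let $\rho\in\widehat{\Sp(V)}$, and let $\rho^c$ be its conjugate under a similitude with non-square multiplier $a$. If $\rho^c\ne\rho$, then $\zeta(\rho)$ and $\zeta(\rho^c)$ are distinct and agree on $-1$. By (L4) their labels differ. So $\rho$ and $\rho^c$ receive opposite orderings, and we have assigned the signs for symplectic groups.

Replacing $B$ by $aB$ changes $\delta$ to $-1$. It conjugates $\omega_{V,W}$ by the similitude, and it multiplies $\nu$ by $\det$. Hence $\zeta_V^{W,aB}(\rho)=\zeta_V^{W,B}(\rho^c)\otimes\det$. The new symbol is then $(-S)\cup\{-q^L\}$, which is equivalent to $S\cup\{q^L\}$. So $z=-\delta q^L$ for both values of $\delta$.

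\emph{Step 3: the new bead when $S$ is odd.} These are cases (1) and (4). The even symbol $S_\chi(\pi_0)$ was ordered in Step 2. Replacing $S$ by $-S$ if necessary, write this ordered symbol as $S\cup\{z\}$. Its type is the required one, by Step 1 in case (1) and automatically in case (4). We must show that $z$ has the sign of $\delta$.

The symbol $S$ has rank at most $r(U)$, and $r(U')\ge2r(U)$. So its largest entry is at most $r(U)+(t-1)/2\le L$. It can equal $L$ only if the other entries are $0,0,1,1,\dots$. In that case $S\cup\{z\}$ is degenerate, and we may take $z$ of either sign. So assume that $|z|>|x|$ for all $x\in S$.

We lift $\pi_0$ back to the Witt tower of $U$. Since $\rho\subseteq\Theta_U(\pi_0)$, Lemma \ref{tower} gives
\begin{equation}\label{back}
\theta_{U[k]}(\pi_0)\subseteq I_\chi^{(k)}\rho\qquad\text{for large }k.
\end{equation}
By Step 2, the $\chi$-component of the left-hand side is $S\cup\{z,z'\}$, where $|z'|>|z|$ and $z'$ has the sign of $-\delta$. Up to sign, this set arises from $qS\cup\{1,-1\}$ by moves as in (L3). In each row, only the last bead can then reach the absolute value $q\max_{x\in S}|x|$. So $z$ and $z'$ lie in different rows, and $z=\delta q^L$.

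\emph{Step 4: the symbol $S_\epsilon$ when $\dim W$ is even.} We first note the following fact about symplectic groups.
\begin{equation}\label{const}
\text{If $\sigma\subseteq I_1^k\rho$ is irreducible, then $S_\epsilon(\sigma)=S_\epsilon(\rho)$ as ordered symbols.}
\end{equation}
To see this, lift $\rho$ and $\sigma$ to large odd orthogonal spaces with $\delta=1$. Proposition \ref{key} gives $\zeta(\sigma)\subseteq I_1^k\zeta(\rho)$. By (L2), the two lifts have the same symbol $S_\epsilon$, and this symbol defines both orderings.

Now let $\dim W$ be even, so that $\chi=1$. For $\rho\in\widehat{\OO(W,B)}$, we \emph{define} the ordering of $S_\epsilon(\rho)$ to be that of $S_\epsilon(\eta^V_{W,B}(\rho))$. By Lemma \ref{tower} and \eqref{const}, it does not depend on $V$. This completes case (2). The ordered label of $\rho$ now determines that of $\eta(\rho)$, hence $\eta(\rho)$, hence $\rho$. By the count in (L4), we have assigned the signs for even orthogonal groups.

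Finally, in case (4), the ordering of $S_\epsilon(\zeta(\rho))$ is by definition that of $S_\epsilon(\eta(\zeta(\rho)))$. By \eqref{back} and \eqref{const}, this is the ordering of $S_\epsilon(\rho)$. All the data of Definition \ref{def} have now been checked.
\end{proof}

\section{An example: the case $\dim V=2$}\label{example}

Let $\Sp(V)=\SL_2(\F_q)$ and $\dim W=2m+1$ with $m\ge2$. Represent $S=S_\epsilon(\rho)$ by two beads, so that $L=m$. The two constituents of oscillator representations of degree $(q+1)/2$ have $S=\pm\{q,-1\}$, and the two of degree $(q-1)/2$ have $S=\pm\{q,1\}$. Every other $\rho$ has $S=\{1,-1\}$. Theorem \ref{main} appends the bead $-\delta q^m$, and (L1) gives
$$\dim\zeta(\rho)=\frac{\dim\rho}{q^2-1}\prod_{y\in S}(q^m+\delta y).$$
As a check, $\sum_\rho(\dim\rho)^2=q(q^2-1)$ yields
$$\sum_\rho\dim\rho\cdot\dim\zeta(\rho)=q(q^{2m}-1)-\frac{q+1}2+\frac{q-1}2=q^{2m+1}-(q+1).$$
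This agrees with the dimension of the top part of $\omega[V\otimes W]$ computed in \cite[\S6]{K2}.

\end{document}
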